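\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\tZ}{\widetilde{\mathbb Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}

\title{Groups elementarily equivalent to a finitely generated\\ free solvable group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every non-abelian free solvable group of finite rank is regularly bi-interpretable with $\Z$, and we determine the groups elementarily equivalent to it. The same is done for all non-nilpotent free polynilpotent groups of finite rank and for all finitely generated non-abelian rigid groups.
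\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we show that a free solvable group $G$ of finite rank $n\ge2$ and arbitrary derived length $d\ge 2$ is regularly, strongly and injectively bi-interpretable with the ring $\Z$. The case $d=2$ is the main theorem of Kharlampovich and Miasnikov in \cite{KM}. It follows that $G$ is prime, rich and quasi-finitely axiomatizable (QFA), and that its set of bases is definable without parameters. The case $d=3$ answers Problems 9--11 of \cite[Section 13.2]{KMS}. We also show that the groups elementarily equivalent to $G$ are exactly those obtained by iterating the Magnus construction over a ring $\tZ\equiv\Z$ (Theorem \ref{th:models}).

These results come from a general theorem on solvable groups (Theorem \ref{th:main}), which decides bi-interpretability with $\Z$ in three larger classes. If $F$ is a free group of finite rank at least $2$ and $F/R$ is any solvable quotient, possibly with torsion, then $F/[R,R]$ is bi-interpretable with $\Z$ if and only if $F/R$ is infinite and has arithmetical word problem (Corollary \ref{co:relation}). A free polynilpotent group of finite rank is bi-interpretable with $\Z$ if and only if it is not nilpotent (Theorem \ref{th:poly}). A finitely generated rigid group, for instance a finitely generated subgroup of a free solvable group, is bi-interpretable with $\Z$ if and only if it is not abelian (Theorem \ref{th:rigid}). We do not settle the case of $F/[R,R]$ with $F/R$ non-solvable.

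\section{Interpretability and bi-interpretability}\label{se:int}

We use the terminology of \cite[Section 2]{KM} and \cite{DM}. An \emph{interpretation} $\mathbb A\simeq\Gamma(\mathbb B,\bar p)$ is given by a list $\Gamma$ of formulas with parameters $\bar p$. These define a set of tuples of $\mathbb B$, an equivalence relation on it, and operations on the quotient which make it isomorphic to $\mathbb A$. A map from the set of tuples onto $\mathbb A$ inducing such an isomorphism is a \emph{coordinate map} $\mu_\Gamma$. The interpretation is \emph{injective} if the equivalence relation is equality, and \emph{absolute} if there are no parameters. It is \emph{regular} if $\mathbb A\simeq\Gamma(\mathbb B,\bar p)$ for all $\bar p$ in a non-empty set defined without parameters; such $\bar p$ are called admissible.

\begin{definition}
Interpretations $\Gamma$ of $\mathbb A$ in $\mathbb B$ and $\Delta$ of $\mathbb B$ in $\mathbb A$ form a \emph{bi-interpretation} if the composite interpretations $\Gamma\circ\Delta$ and $\Delta\circ\Gamma$ have definable coordinate maps. The bi-interpretation is \emph{regular} if $\Gamma$ and $\Delta$ are regular and these two maps are defined uniformly in the admissible parameters. It is in addition \emph{strong} if, for every admissible choice of parameters, the two maps are $\mu_\Gamma\circ\mu_\Delta$ and $\mu_\Delta\circ\mu_\Gamma$ for one pair $(\mu_\Gamma,\mu_\Delta)$. It is \emph{injective} if $\Gamma$ and $\Delta$ are.
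\end{definition}

\begin{theorem}[\cite{DM}; see {\cite[Section 2]{KM}}]\label{th:DM}
Let a group $G\simeq\Gamma(\Z)$ be regularly bi-interpretable with $\Z$. Then $H\equiv G$ if and only if $H\simeq\Gamma(\tZ)$ for some ring $\tZ\equiv\Z$, and $H$ determines $\tZ$ up to isomorphism.
\end{theorem}

Let $G$ be an infinite group generated by $\bar x=(x_1,\dots,x_n)$. Enumerate the group words in $\bar x$ computably by the integers, and let $e\colon\Z\to G$ send a number to the value of the corresponding word. The word problem of $G$ is \emph{arithmetical} if $e^{-1}(1)$ is definable in the ring $\Z$. This holds for every recursively presented group. In this case words modulo equality in $G$ give an absolute interpretation of $G$ in $\Z$. We write $G(\tZ)$ for the group defined by the same formulas in $\tZ\equiv\Z$; it is an elementary extension of $G$. Conversely, if $G$ is interpretable in $\Z$, then $e$ can be defined by recursion, so the word problem is arithmetical.

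The next lemma removes the dependence on particular parameters. The way of excluding non-standard rings goes back to Khelif's work on QFA structures \cite{Khelif,Nies}; compare \cite[Lemma 2.17]{AKNS}.

\begin{lemma}\label{le:regular}
Suppose that $G$ has arithmetical word problem, and that $\Z$ is interpreted in $G$ with parameters in such a way that $e$ is definable with parameters. Then $G$ is regularly, strongly and injectively bi-interpretable with $\Z$, and the $\Aut(G)$-orbit of $\bar x$ is definable without parameters.
\end{lemma}

\begin{proof}
We may take $\bar x$ as the tuple of parameters. Choosing the first word for each element, we find an arithmetical function $\rho\colon\Z\to\Z$ such that $\nu=e\circ\rho$ is a bijection. The pullback $\diamond$ of the group law under $\nu$ is arithmetical. Put $\Gamma(\Z)=(\Z,\diamond)$. In the other direction, $\nu$ carries the ring operations to operations on the set $G$, defined by formulas with parameters $\bar x$. Let $\Delta(G,\bar y)$ be the structure obtained by substituting $\bar y$ for $\bar x$ in these formulas.

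Every relation on $G$ with arithmetical preimage under $\nu$ is definable with parameters $\bar x$. Hence some formula $\psi(z,\bar y,\bar x)$ says that $\Delta(G,\bar y)$ is a ring and $z$ lies in its prime subring. Let $\theta(\bar y)$ be the formula without parameters which says:
\begin{enumerate}
\item[1)] $\Delta(G,\bar y)$ is a ring;
\item[2)] for every $\bar y'$, if $\psi(G,\bar y,\bar y')$ is an additive subgroup of this ring containing its unity, then it is the whole ring;
\item[3)] the formula for $\diamond$, read in this ring, defines the multiplication of $G$;
\item[4)] for each $j$, the element $y_j$ is the multiple of the unity by the integer $\nu^{-1}(x_j)$.
\end{enumerate}
Then $\theta(\bar x)$ holds. Suppose that $\theta(\bar y)$ holds. Taking $\bar y'=\bar x$ in 2), we get a ring isomorphism $\nu_{\bar y}\colon\Z\to\Delta(G,\bar y)$. By 3) it is also a group isomorphism $\Gamma(\Z)\to G$, and by 4) the automorphism $\nu_{\bar y}\circ\nu^{-1}$ takes $\bar x$ to $\bar y$. Thus $\theta$ defines the orbit of $\bar x$, and $(\Delta,\theta)$ is a regular injective interpretation.

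By 3), the identity is a coordinate map of $\Gamma\circ\Delta$. For admissible parameters, the only coordinate map of $\Delta\circ\Gamma$ is the unique ring isomorphism onto $\Z$, and it is defined by recursion, uniformly in the parameters. These two maps are the composites of $\mu_\Gamma=\nu_{\bar y}$ and $\mu_\Delta=\nu_{\bar y}^{-1}$.
\end{proof}

We will obtain the definability of $e$ by studying automorphisms of ultrapowers. Given an ultrafilter, write $X^*$ for the ultrapower of a set or structure $X$, and regard $X$ as a subset of $X^*$. A set, sequence or map is \emph{internal} if it is an ultraproduct of such objects. An internal sequence indexed by $1\le i\le k$, where $k\in\N^*$, has a sum or product, computed coordinatewise. By \emph{transfer} we mean the coordinatewise application of a statement about the original structures. In particular, induction on $\N^*$ is valid for internal sets. Homomorphisms and cocycles are not assumed to be internal unless we say so.

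Khelif \cite{Khelif} and the authors of \cite{AKNS} used automorphisms of non-standard models to disprove bi-interpretability. We need the converse implication.

\begin{lemma}\label{le:beth}
Let $G$ have arithmetical word problem, let $N$ be a normal subgroup, and let $t\in G$ have infinite order modulo $N$. Assume the following.
\begin{enumerate}
\item[1)] The subgroup $N$, the set $\{t^kN\mid k\in\Z\}$, and the ring operations on this set given by $k\mapsto t^kN$ are definable with parameters.
\item[2)] For every ultrafilter, an automorphism of $G^*$ which fixes every element of $G$ and every coset $t^kN^*$, $k\in\Z^*$, is the identity.
\end{enumerate}
Then the conclusions of Lemma \ref{le:regular} hold.
\end{lemma}

\begin{proof}
Regard $e$ as a map from the ring in 1) to $G$. By Beth's definability theorem \cite{CK}, it is enough to show that if $(H,\bar x,e_1)$ and $(H,\bar x,e_2)$ are models of the theory of $(G,\bar x,e)$, then $e_1=e_2$.

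The formulas in 1) interpret a ring $\tZ\equiv\Z$ in $H$. Each $e_i$ induces an isomorphism $G(\tZ)\to H$ which sends $\bar x$ to $\bar x$, and which sends $t^k$ into the coset representing $k$, for every $k\in\tZ$. Indeed, these are first-order properties of $e$. So $\sigma=e_2^{-1}\circ e_1$ is an automorphism of $G(\tZ)$ that fixes $G$ pointwise and fixes the cosets of all $t^k$.

By the Keisler--Shelah theorem \cite{CK}, $\tZ^*\simeq\Z^*$ for some ultrafilter. The resulting isomorphism $G(\tZ)^*\simeq G(\Z^*)=G^*$ turns $\sigma^*$ into an automorphism as in 2). Hence $\sigma$ is the identity.
\end{proof}

\section{Bi-interpretation of a free solvable group with $\Z$}\label{se:main}

Bi-interpretability of non-abelian free metabelian groups of finite rank with $\Z$ was announced by Khelif \cite{Khelif} and proved by Kharlampovich, Myasnikov and Sohrabi \cite{KMS}. It was made regular, strong and injective in \cite{KM}. Recently Kharlampovich, Miasnikov and Osin \cite{KMO} obtained a regular injective bi-interpretation for the groups $\Z^m\wr\Z^n$. In all these cases the relevant group ring is a Laurent polynomial ring in finitely many variables. In \cite{KMS,KM} its action is defined by evaluating the variables at integers, and Lemma \ref{le:linear} below is a version of that idea.

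For larger derived length the group ring is not commutative. The main new step is to encode a sequence of arbitrary length in a single element of a module, using many commuting conjugates of one element of the group ring (Proposition \ref{pr:sums}).

Throughout this section $G$ is a group generated by $x_1,\dots,x_n$, and $N$ is a nilpotent normal subgroup such that $Q=G/N$ is infinite and solvable. Finitely generated solvable torsion groups are finite, so we can fix $t\in G$ of infinite order modulo $N$. Its image in $Q$ is also denoted by $t$.

\subsection{Preliminaries for solvable groups}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The terms of the lower and upper central series of $N$ are $\gamma_j(N)$ and $Z_j(N)$. Modules are right modules, written additively. A \emph{cocycle} is a map $\delta$ from a group to a module with $\delta(gh)=\delta(g)h+\delta(h)$.

The letter $V$ always denotes a free $\Z Q$-module. It has a $\Z$-basis which $Q$ permutes freely, and supports are taken in this basis. Therefore
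\begin{equation}\label{eq:stab}
\text{the stabilizer in $Q$ of a non-zero $w\in V$ has at most $|\supp w|$ elements.}
\end{equation}
For $B\le Q$ the module $V$ is free over $\Z B$. We say that a homomorphism $\chi$ from $\Z B$ to a field \emph{detects} $w\in V$ if $w\notin V\ker\chi$. Equivalently, $\chi$ is non-zero on some $\Z B$-coordinate of $w$. We apply this term also to characters $B\to\C^\times$.

If $B$ is finitely generated abelian, then every $w\ne0$ is detected by a character of finite order. If a character of finite order $m$ of any subgroup $B$ detects $w$, then so does a homomorphism $\Z B\to\Fp$ for every large prime $p\equiv1\pmod m$. To see this, compose the character with a homomorphism $\Z[e^{2\pi i/m}]\to\Fp$.

\begin{lemma}\label{le:character}
Suppose that $Q$ is not virtually abelian. Let $0\ne w\in V$ and $K\ge1$. Then there are $b,h\in Q$ such that $w([b,h^K]-1)$ is detected by a character of finite order of the group $B=\langle b^{h^j}\mid |j|\le2K\rangle$.
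\end{lemma}

\begin{proof}
We first note that if $h$ is an automorphism of infinite order of an abelian group $C$, then the subgroup $[C,h^K]=\{[a,h^K]\mid a\in C\}$ is infinite. Indeed, if it had finite order $r$, then some non-zero power $h_1$ of $h^K$ would centralize it, and $[a,h_1^r]=[a,h_1]^r=1$ for all $a\in C$.

Let $A$ be a maximal abelian normal subgroup of $Q$. Let $D/A$ be maximal among the abelian normal subgroups of $Q/A$ contained in $C_Q(A)/A$. Then $[D,D]\le A=Z(D)$. Moreover $C_Q(D)=A$. Otherwise, by solvability, $C_Q(D)/A$ would contain a non-trivial abelian normal subgroup of $Q/A$. This subgroup commutes with $D/A$ and meets it trivially, contrary to the choice of $D$.

\medskip\noindent
Case 1. There are an abelian subgroup $C\le Q$ and an element $h$ normalizing it such that $[C,h^K]$ has more than $|\supp w|$ elements. By \eqref{eq:stab} there is $b\in C$ with $w([b,h^K]-1)\ne0$. The group $B$ is finitely generated abelian, so we are done.

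\medskip\noindent
Case 2. There are no such $C$ and $h$. Then every element of $Q$ acts on $A$ with finite order. For $x,y\in D$, the element $y$ normalizes the abelian group $\langle x\rangle A$, and $[x,y^K]=[x,y]^K$. So there is $m\ge1$ such that $[x,y]^m=1$ for all $x,y\in D$. In particular $x^m\in A$ for all $x\in D$.

Since $Q/A$ is infinite, some $h\in Q$ has infinite order modulo $A=C_Q(D)$. Replacing $h$ by a power, assume that it centralizes $A$. Then $h$ acts on $D/A$ with infinite order. For if a power $h_1$ of $h$ acts trivially on $D/A$, then $[x,h_1^m]=[x,h_1]^m=[x^m,h_1]=1$ for all $x\in D$. We can therefore choose $y_1,y_2,\ldots\in D$ such that the elements $[y_i,h^K]$ are distinct modulo $A$.

Choose a character $\chi_0$ of $A$, with values in the roots of unity, which detects $w$. It is obtained by extending a character of a finitely generated subgroup that supports a non-zero $\Z A$-coordinate of $w$. The form $\beta(x,y)=\chi_0([x,y])$ on $D$ is bimultiplicative and $h$-invariant, and $\beta^m=1$. By Ramsey's theorem we may pass to a subsequence for which the values $\beta(y_i,y_{i'}^{h^j})$, $|j|\le4K$, depend only on $j$ and on which of $i<i'$, $i=i'$, $i>i'$ holds. For $i\ge2m$ put
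\[
b=y_1y_2\cdots y_{2m-1}y_i .
\]
The expansion of $\beta(b,b^{h^j})$ consists of three groups of equal factors, of sizes $2m$, $m(2m-1)$ and $m(2m-1)$. Hence $\beta(b,b^{h^j})=1$ for $|j|\le4K$, and $BA/\ker\chi_0$ is abelian. Also $BA/A$ is finite. It follows that
\begin{equation}\label{eq:ind}
V\otimes_{\Z A}\C_{\chi_0}\simeq\bigoplus_\chi V\otimes_{\Z[BA]}\C_\chi ,
\end{equation}
where $\chi$ runs over the extensions of $\chi_0$ to $BA$.

The group $D$ centralizes $A$, so it acts on the left side of \eqref{eq:ind}. This space is a direct sum of lines which $D/A$ permutes freely. Thus the stabilizer in $D$ of $w\otimes1\neq0$ has finite image in $D/A$, and we can choose $i$ so that $[b,h^K]$ lies outside it. Then $\chi_0$ detects $w([b,h^K]-1)$. By \eqref{eq:ind} so does some extension $\chi$, and hence so does the restriction of $\chi$ to $B$. This restriction has finite order because $B$ is finitely generated.
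\end{proof}

\begin{lemma}\label{le:conjugates}
Suppose that $Q$ is not virtually abelian. Let $0\ne w\in V$ and $k\ge1$. Then there are $b,h\in Q$, an element $s=\sum_j\lambda_jb^{h^j}$ of $\Z Q$ with $\lambda_j\in\Z$, a subgroup $B\le Q$, and a homomorphism $\chi\colon\Z B\to\Fp$ detecting $w$, such that $s,s^h,\dots,s^{h^k}$ lie in $\Z B$ and have distinct images under $\chi$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{le:character} with $K=k!$, and pass to a homomorphism $\chi\colon\Z B\to\Fp$ with $p>(k+1)^2$ which detects $w([b,h^K]-1)$. Put $a_j=\chi(b^{h^j})$ for $|j|\le 2K$. Then $\chi$ detects $w$, and $a_0\ne a_K$.

The vectors $(a_{i+j})_{-k\le j\le K}$, for $0\le i\le k$, are distinct. Indeed, if those with indices $i<i'$ were equal, then $a_j=a_{j+i'-i}$ for $0\le j\le K$. Since $i'-i$ divides $K$, this would give $a_0=a_K$. Fewer than $p$ hyperplanes cannot cover a vector space over $\Fp$. So there are integers $\lambda_{-k},\dots,\lambda_K$ for which the $k+1$ values $\sum_j\lambda_ja_{i+j}=\chi(s^{h^i})$ are distinct.
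\end{proof}

\subsection{Relations of bounded length}

The $\Z Q$-module $N/[N,N]$ need not be finitely generated. In this subsection we find a substitute for a finite generating set. Let $E$ be the injective hull of the right module $\Z Q$. It is injective over $\Z H$ for every $H\le Q$, so $H^i(H,E)=0$ for $i\ge1$. The counting in the next proof is that of Tamari \cite{Tamari}.

\begin{lemma}\label{le:fixed}
No non-zero element of $E$ is fixed by an infinite subgroup of $Q$.
\end{lemma}

\begin{proof}
Suppose that $v\ne0$ is fixed by an infinite subgroup $H$. Since $\Z Q$ is essential in $E$, there is $f\in\Z Q$ with $0\ne vf\in\Z Q$. Put $m=|\supp(vf)|$, and choose a finite set $H_0\subset H$ with $|H_0|>2m^2$. As $Q$ is amenable, there is a non-empty finite set $\Phi\subset Q$ with $|H_0(\supp f)\Phi|\le2|\Phi|$.

Among the elements $vfq$, $q\in\Phi$, at least $|\Phi|/m^2$ have pairwise disjoint supports, and these are linearly independent over $\Z$. On the other hand, all the $vfq$ lie in the span of the elements $vg$ with $g\in(\supp f)\Phi$, and $vg$ depends only on the coset $Hg$. There are at most $2|\Phi|/|H_0|<|\Phi|/m^2$ such cosets, a contradiction.
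\end{proof}

Let $X_r\subset G$ be the set of products of at most $r$ factors of the form $x_j^{\pm1}$ or $t^i$, $i\in\Z$. Let $L_r$ be the submodule of $N/[N,N]$ generated by the image of $X_r\cap N$. Here and in Section \ref{se:cocycles} we propagate the vanishing of a cocycle along commuting elements, a method familiar from $\ell^2$-cohomology; see \cite{PT}.

\begin{lemma}\label{le:short}
The following hold for all sufficiently large $r$.
\begin{enumerate}
\item[1)] For any $l\in N/[N,N]$ and $0\ne w\in V$ there is $f\in\Z Q$ with $lf\in L_r$ and $wf\ne0$.
\item[2)] There is an infinite normal subgroup $A$ of $Q$ such that every element of $A$ commutes with infinitely many elements of the image of $X_r$ in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Put $Y_{0,m}=X_m$ and $Y_{i+1,m}=\{[y,y']\mid y,y'\in Y_{i,m}\}$. Then $Y_{i,m}\subset X_{4^im}$ and $Y_{i,m}^{x_j}\subset Y_{i,m+2}$. Since $Q$ is solvable and $t$ has infinite order in $Q$, there is a largest $i$ such that $Y_{i,m}$ has infinite image in $Q$ for some $m$. Fix these $i$ and $m$, put $W=Y_{i,m}$ and $Y=Y_{i,m+2}$, and let $r\ge2\cdot4^{i+1}(m+2)$.

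Let $\bar G$ be the quotient of $G/[N,N]$ by $L_r$, and let $\bar L$ be the image of $N$ in it. From now on we work in $\bar G$. The commutators $[y,y']$ with $y,y'\in Y$ take finitely many values in $Q$. By the choice of $r$, they take finitely many values in $\bar G$ as well.

Let $U=\langle Y\rangle\le\bar G$. We claim that the centralizer of any $u=y_1^{\pm1}\cdots y_k^{\pm1}\in U$, where $y_1,\dots,y_k\in Y$, has infinite image in $Q$. Partition the elements $y\in W$ according to the value of $([y_1,y],\dots,[y_k,y])$. There are finitely many classes, so one of them has infinite image in $Q$. If $y$ and $y'$ lie in this class, then $y'y^{-1}$ commutes with $y_1,\dots,y_k$. This proves the claim.

Next we show that every module homomorphism $\psi\colon\bar L\to E$ is zero. Since $H^2(Q,E)=0$, the five-term exact sequence shows that $\psi$ extends to a cocycle $\delta\colon\bar G\to E$. For $u\in U\cap\bar L$ the centralizer of $u$ fixes $\psi(u)$, so $\psi(u)=0$ by the claim and Lemma \ref{le:fixed}. Hence $\delta|_U$ factors through the image of $U$ in $Q$, and is a coboundary. Coboundaries vanish on $\bar L$, so we may assume that $\delta(U)=0$.

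For $y\in W$, both $y$ and $y^{x_j}$ lie in $U$. Applying $\delta$ to $yx_j=x_jy^{x_j}$ gives $\delta(x_j)=\delta(x_j)y^{x_j}$. By Lemma \ref{le:fixed}, $\delta(x_j)=0$ for all $j$. So $\delta=0$ and $\psi=0$.

If 1) failed for some $l$ and $w$, then $lf+L_r\mapsto wf$ would be a well-defined non-zero homomorphism from a submodule of $\bar L$ to $V$. Composing it with a suitable projection $V\to\Z Q$ and using the injectivity of $E$, we would get a non-zero homomorphism $\bar L\to E$.

2) Let $A$ be the last infinite term of the derived series of $Q$. Then $[A,A]$ is finite, so $C_A(b)$ has finite index in $A$ for every $b\in A$. Suppose that some $a\in A$ has infinitely many conjugates $a^{t^i}$. Then every $C_A(b)$ contains infinitely many elements $a^{t^i}(a^{t^j})^{-1}$, and these lie in the image of $X_r$ for an $r$ depending only on $a$. If there is no such $a$, then every $b\in A$ commutes with infinitely many powers of $t$.
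\end{proof}

\subsection{$\Z$ is interpretable in $G$}

\begin{lemma}\label{le:Z}
Suppose that $M=Z(N)$ embeds in a free $\Z Q$-module $V$ and that $Q$ acts faithfully on $M$. Then $N$ is the centralizer of a finite tuple $\bar u$ of elements of $M$, and condition 1) of Lemma \ref{le:beth} holds.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:stab} and faithfulness. Thus $Q$, $M$ and the action of $Q$ on $M$ are interpretable in $G$ with parameters. We claim that for $q,a\in Q$, with $a$ of infinite order,
\begin{equation}\label{eq:cyclic}
q\in\langle a\rangle\iff[q,a]=1\ \text{ and }\ M(q-1)\subset M(a-1).
\end{equation}
The implication from left to right is clear. Assume the right side. By induction, $M(q-1)^k\subset M(a-1)^k$ for all $k\ge1$. Write $H=\langle q,a\rangle$ as $T\times H_0$, with $T$ finite and $H_0$ free abelian. Every character of $T$ gives a homomorphism $\psi\colon\Z H\to\C[H_0]$, and these homomorphisms are jointly injective.

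Suppose that $\psi(f)\ne0$ for a $\Z H$-coordinate $f$ of some element of $M$. Then $\psi(a-1)^k$ divides $\psi(f)\psi(q-1)^k$ for all $k$. By unique factorization, $\psi(a)-1$ divides $\psi(q)-1$. Here $\psi(a)$ and $\psi(q)$ are scalar multiples of monomials, and $\psi(a)$ is not constant. Hence $\psi(q)=\psi(a)^j$ for some $j\in\Z$. This $j$ is determined by the projections of $q$ and $a$ to $H_0$, so it is the same for all such $\psi$. Therefore $qa^{-j}$ acts trivially on $M$, and $q=a^j$.

By \eqref{eq:cyclic}, the subgroup $\langle t\rangle\le Q$ and the relation $t^m\in\langle t^k\rangle$ on it are definable. This interprets $(\Z,+,\mid\,,1)$. Multiplication is now definable by the method of J.~Robinson \cite{Robinson}. Namely, $m=k^2+k$ if and only if $m$ is a least common multiple of $k$ and $k+1$, and $m-2k$ is a least common multiple of $k$ and $k-1$. Squaring and addition define multiplication.
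\end{proof}

\subsection{Homomorphisms of non-standard modules}

Fix an ultrafilter. In this subsection $L$ is an arbitrary $\Z Q$-module and $\varphi\colon L^*\to V^*$ is an additive map. We say that $\varphi$ \emph{commutes with} $f\in(\Z Q)^*$ if $\varphi(lf)=\varphi(l)f$ for all $l\in L^*$. Such elements $f$ form a subring of $(\Z Q)^*$.

\begin{lemma}\label{le:linear}
\begin{enumerate}
\item[1)] If $\varphi$ commutes with all $t^k$, $k\in\Z^*$, then it commutes with all elements of $\Z^*$.
\item[2)] If $\varphi$ commutes with all elements of $Q^*$, then it commutes with every internal sum $\sum_j\lambda_jb^{h^j}\in(\Z Q)^*$, where $b,h\in Q^*$ and $\lambda_j\in\Z^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $k,m\in\Z^*$ with $m>0$, and let $P=(t^{mk}-1)/(t^m-1)$, an internal Laurent polynomial in $t$. Then
\[
\varphi(lP)(t^m-1)=\varphi(l)(t^{mk}-1)=\varphi(l)P(t^m-1).
\]
By \eqref{eq:stab}, multiplication by $t^m-1$ is injective on $V^*$, so $\varphi$ commutes with $P$. Since $P\equiv k$ modulo $t^m-1$, we get $\varphi(kl)-k\varphi(l)\in V^*(t^m-1)$ for every $m$. Now transfer the equality $\bigcap_{m>0}V(t^m-1)=0$.

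2) Consider the internal homomorphisms $\chi$ from the internal group ring of $\{h^j\mid j\in\Z^*\}$ to the fields $\Z^*/p\Z^*$, where $p\in\N^*$ is prime. The kernel of such a $\chi$ is generated by $p$ and $h-\alpha$, where $\alpha\in\Z^*$ represents $\chi(h)$. Let $I_\chi$ be the left ideal of $(\Z Q)^*$ generated by these two elements.

Suppose that $f\in(\Z Q)^*$ is congruent modulo each $I_\chi$ to an element commuting with $\varphi$. By 1), $\varphi$ commutes with $p$ and $h-\alpha$. Hence, for every $\chi$,
\[
\varphi(lf)-\varphi(l)f\in V^*p+V^*(h-\alpha).
\]
So no $\chi$ detects this difference, and by transfer it is zero. Thus $\varphi$ commutes with $f$.

This applies to every internal Laurent polynomial in $h$, since it is congruent modulo $I_\chi$ to an element of $\Z^*$. It then applies to the sum in the statement, because
\[
\sum_j\lambda_jh^{-j}bh^j\equiv\Big(\sum_j\lambda_j\alpha_jh^{-j}\Big)b\pmod{I_\chi},
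\]
where $\alpha_j$ is the least non-negative representative of $\chi(h^j)$.
\end{proof}

\begin{prop}\label{pr:sums}
Suppose that $Q$ is not virtually abelian and that $\varphi$ commutes with all elements of $Q^*$. Let $(l_i)$ and $(m_i)$, $1\le i\le k\in\N^*$, be internal sequences in $L^*$ and $V^*$ with $\varphi(l_i)=m_i$ for all $i$. Then $\varphi(\sum_il_i)=\sum_im_i$. In particular, $\varphi$ commutes with all elements of $(\Z Q)^*$.
\end{prop}

\begin{proof}
For $0\le i\le k$ put $u_i=l_1+\dots+l_i$, $v_i=m_1+\dots+m_i$ and $w_i=\varphi(u_i)-v_i$. Then $w_0=0$ and $w_{i+1}=w_i$ for $i<k$. We cannot apply induction yet, because the sequence $(w_i)$ is not known to be internal.

Suppose that $w_k\ne0$. Transfer Lemma \ref{le:conjugates} for $w_k$ and $k$, obtaining internal $b,h,s,B,p,\chi$. Let $V_\chi$ be the internal subgroup of $V^*$ corresponding to $V\ker\chi$. Then $w_k\notin V_\chi$. Let $\alpha_i$ be the least non-negative representative of $\chi(s^{h^i})$. The $\alpha_i$ are distinct modulo $p$. So Lagrange interpolation gives an internal sequence of polynomials $\Lambda_0,\dots,\Lambda_k$ over $\Z^*$ such that, modulo $p$, $\Lambda_i(\alpha_i)\equiv1$ and $\Lambda_j(\alpha_i)\equiv0$ for $j\ne i$. Put
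\[
\xi=\sum_{j=0}^ku_jh^{-j}\Lambda_j(s)\in L^*.
\]
For every $i$ we have
\[
\xi-u_ih^{-i}\in L^*p+L^*(s-\alpha_i).
\]
By Lemma \ref{le:linear}, $\varphi$ commutes with $p$ and with $s-\alpha_i$. Applying $\varphi$ and multiplying by $h^i$, we obtain
\[
\varphi(\xi)h^i-\varphi(u_i)\in V^*p+V^*(s^{h^i}-\alpha_i)\subset V_\chi .
\]
Consequently
\[
\{i\mid w_i\in V_\chi\}=\{i\mid\varphi(\xi)h^i-v_i\in V_\chi\}.
\]
The set on the right is internal, since it involves $\varphi$ only through the single element $\varphi(\xi)$. The set on the left contains $0$, and it contains $i+1$ whenever it contains $i<k$. By induction it contains $k$, a contradiction.

For the last assertion, write $f\in(\Z Q)^*$ as an internal sum $\sum_i\lambda_iq_i$ with $\lambda_i\in\Z^*$ and $q_i\in Q^*$, and take $l_i=\lambda_ilq_i$ and $m_i=\lambda_i\varphi(l)q_i$.
\end{proof}

\subsection{Cocycles on $G^*$}\label{se:cocycles}

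The group $G^*$ acts on $V^*$ through $Q^*$.

\begin{prop}\label{pr:cocycle}
A cocycle $\delta\colon G^*\to V^*$ which vanishes on $G$ is zero.
\end{prop}

\begin{proof}
The zeros of $\delta$ form a subgroup. If $g$ commutes with a zero $y$, then $\delta(g)y=\delta(g)$. Taking $y=t$ and using \eqref{eq:stab}, we get $\delta(t^k)=0$ for all $k\in\Z^*$. Fix $r\in\N$ as in Lemma \ref{le:short}. Then $\delta$ vanishes on $X_r^*$.

The restriction of $\delta$ to $N^*$ is a homomorphism to an abelian group, and $\delta(y^g)=\delta(y)g$ for $y\in N^*$ and $g\in G^*$. We show by descending induction on $j$ that $\delta$ vanishes on $\gamma_j(N)^*$. This is trivial for large $j$. If it holds for $j+1$, put $L=\gamma_j(N)/\gamma_{j+1}(N)$. Then $\delta$ induces an additive map $\varphi\colon L^*\to V^*$ commuting with $Q^*$, and hence with $\Z^*$. For $j\ge2$ this map kills the class of each commutator $[y,z]$ with $y\in\gamma_{j-1}(N)^*$ and $z\in N^*$. We must prove that $\varphi=0$.

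\medskip\noindent
Case 1. The group $Q$ is not virtually abelian. If $j\ge2$, every element of $L^*$ is an internal sum of classes of such commutators, so $\varphi=0$ by Proposition \ref{pr:sums}.

Let $j=1$. Every element of $L_r^*$ is an internal sum of terms $\pm yq$, where $y$ is the class of an element of $(X_r\cap N)^*$ and $q\in Q^*$. So $\varphi(L_r^*)=0$ by Proposition \ref{pr:sums}. Suppose that $\varphi(l)\ne0$. Transferring Lemma \ref{le:short}, we find $f\in(\Z Q)^*$ with $lf\in L_r^*$ and $\varphi(l)f\ne0$. This is impossible, because $\varphi(l)f=\varphi(lf)=0$.

\medskip\noindent
Case 2. The group $Q$ has an abelian normal subgroup $B=\langle b_1,\dots,b_k\rangle$ of finite index. Then $Q$ is finitely presented, so $N/[N,N]$ is generated over $\Z B$ by the classes of finitely many elements $z_1,\dots,z_m\in N$. Let $I$ be the kernel of a homomorphism $\Z B\to\Fp$. It is generated by $p$ and $k$ elements $b_i-\alpha_i$ with $\alpha_i\in\Z$. Every element of $B$ acts on $L/LI$ as an integer.

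If $j=1$, it follows that every element of $L$ is congruent modulo $LI$ to a $\Z$-linear combination of $z_1,\dots,z_m$. If $j\ge2$, then $L$ is spanned by the classes of the commutators
\[
[y,z_i^b]=[y^{b^{-1}},z_i]^b,\qquad y\in\gamma_{j-1}(N),\ b\in B.
\]
By bilinearity, every element of $L$ is then congruent modulo $LI$ to a sum of $m$ classes $[y_i,z_i]$.

Suppose that $\varphi(l)\ne0$. By transfer, some internal homomorphism $\chi$ of this kind detects $\varphi(l)$. Also $l=l_0+l_1$, where $l_0$ is a sum of $m$ terms killed by $\varphi$, and $l_1\in L^*p+\sum_{i=1}^kL^*(b_i-\alpha_i)$. The numbers $m$ and $k$ are standard, so $\varphi(l)\in V^*p+\sum_{i=1}^kV^*(b_i-\alpha_i)$. This contradicts the choice of $\chi$.

\medskip
Thus $\delta$ vanishes on $N^*$, and we may regard it as a cocycle on $Q^*$. Let $A$ be as in Lemma \ref{le:short}, and let $b\in A^*$. Then $\delta(b)$ is fixed by every element of the image of $X_r^*$ that commutes with $b$. By that lemma, \eqref{eq:stab} and transfer, $\delta(b)=0$. Finally, let $q\in Q^*$. The equality $bq=qb^q$ gives $\delta(q)=\delta(q)b^q$ for all $b\in A^*$. So $\delta(q)$ is fixed by $A^*$, and is zero.
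\end{proof}

\subsection{Regular bi-interpretability of $\Z$ and $G$}

\begin{theorem}\label{th:main}
Let $G$ be a finitely generated solvable group, $N$ a nilpotent normal subgroup of infinite index, and $Q=G/N$. Assume that every factor of the upper central series of $N$ embeds in a free $\Z Q$-module, and that $Q$ acts faithfully on $Z(N)$. Then the following are equivalent:
\begin{enumerate}
\item[1)] the word problem of $G$ is arithmetical;
\item[2)] $G$ is bi-interpretable with $\Z$, with parameters;
\item[3)] $G$ is regularly, strongly and injectively bi-interpretable with $\Z$.
\end{enumerate}
When they hold, the $\Aut(G)$-orbit of every finite generating tuple is definable without parameters.
\end{theorem}

\begin{proof}
Clearly 3) implies 2), and we saw in Section \ref{se:int} that 2) implies 1). Assume 1). In view of Lemmas \ref{le:beth} and \ref{le:Z}, it suffices to show that an automorphism $\sigma$ of $G^*$ which fixes all elements of $G$ and all cosets $t^kN^*$, $k\in\Z^*$, is trivial. The subgroups $N$ and $Z_j(N)$ are definable with parameters from $G$, so $\sigma$ preserves their ultrapowers.

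We first show that $\sigma$ acts trivially on $Q^*$, using G\"odel's coding of sequences by remainders. Let $M=Z(N)\le V$, and let $\bar u\in M^m$ be a tuple with trivial stabilizer in $Q$. The restriction of $\sigma$ to $M^*$ commutes with all $t^k$, so it is $\Z^*$-linear by Lemma \ref{le:linear}. Let $C$ be the largest absolute value of a coefficient of $\bar u$ in the $\Z$-basis of $V^m$. For $p>2C$ and $q,q'\in Q$ we have
\begin{equation}\label{eq:small}
\bar uq\equiv\bar uq'\pmod{pV^m}\iff q=q'.
\end{equation}

Let $q\in Q^*$. There is an internal sequence $1=q_0,q_1,\dots,q_k=q$ in which each $q_i^{-1}q_{i+1}$ is the image of some $x_j^{\pm1}$. Choose an internal sequence of distinct primes $p_0,\dots,p_k>2C$. By the Chinese remainder theorem there is $\bar v\in(M^*)^m$ with $\bar v\equiv\bar uq_i$ modulo $p_i(M^*)^m$ for all $i$. Then $\sigma(\bar v)\equiv\bar u\sigma(q_i)$ modulo the same subgroups. By \eqref{eq:small},
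\[
\{i\mid\sigma(q_i)=q_i\}=\{i\mid\sigma(\bar v)-\bar uq_i\in p_i(V^*)^m\}.
\]
So this set is internal. It contains $0$, and it contains $i+1$ whenever it contains $i<k$, because $\sigma$ fixes the generators. Hence $\sigma(q)=q$.

Suppose now that $\sigma$ acts trivially on $G^*/Z_j(N)^*$ for some $j\ge1$. The map $g\mapsto g^{-1}\sigma(g)Z_{j-1}(N)^*$ is a cocycle on $G^*$ with values in $(Z_j(N)/Z_{j-1}(N))^*$, and it vanishes on $G$. Embed $Z_j(N)/Z_{j-1}(N)$ in a free module. By Proposition \ref{pr:cocycle} the cocycle is zero, so $\sigma$ acts trivially on $G^*/Z_{j-1}(N)^*$. Descending from $N$ to $Z_0(N)=1$, we conclude that $\sigma$ is the identity.
\end{proof}

\begin{cor}\label{co:relation}
Let $F$ be a free group of finite rank $n\ge2$, and let $R$ be a normal subgroup such that $Q=F/R$ is solvable.
\begin{enumerate}
\item[1)] If $Q$ is infinite and $c\ge1$, then $G=F/\gamma_{c+1}(R)$ is bi-interpretable with $\Z$ if and only if $Q$ has arithmetical word problem. In that case all the conclusions of Theorem \ref{th:main} hold for $G$.
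\item[2)] If $Q$ is finite, then $F/[R,R]$ is not bi-interpretable with $\Z$.
\end{enumerate}
\end{cor}

\begin{proof}
1) Put $N=R/\gamma_{c+1}(R)$. The group $R$ is free of infinite rank. We use two classical facts about free groups \cite[Chapter 5]{MKS}. The upper and lower central series of $N$ consist of the same subgroups. The factor $\gamma_j(R)/\gamma_{j+1}(R)$ is the component of degree $j$ of the free Lie ring on $R/[R,R]$, and it embeds naturally in the $j$th tensor power of $R/[R,R]$ over $\Z$. The module $R/[R,R]$ embeds in $(\Z Q)^n$ by \cite{Magnus}, and the tensor powers of $(\Z Q)^n$ with the diagonal action are free $\Z Q$-modules. So the first hypothesis of Theorem \ref{th:main} holds.

By \eqref{eq:stab}, the kernel of the action of $Q$ on $Z(N)$ is finite. Suppose that it contains a subgroup $H/R$ of prime order $p$. The free group $H$ has infinite rank, and it has a basis $h_0,h_1,h_2,\dots$ with $h_i\in R$ for $i\ge1$. The elements $h_0^p$ and $h_i^{h_0^j}$, where $i\ge1$ and $0\le j<p$, form a basis of $R$. Hence $h_0$ moves the commutator $[h_1,h_2,\dots,h_2]$ of weight $c$ modulo $\gamma_{c+1}(R)$, a contradiction. So the action is faithful.

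If $R$ is an arithmetical set of words, then so is $\gamma_{c+1}(R)$. The converse holds because $N$ is the centralizer of a finite tuple. Now apply Theorem \ref{th:main}.

2) In this case $F/[R,R]$ is finitely generated and virtually abelian. Such a group is interpretable in the stable structure $(\Z,+)$, so it does not interpret the ring $\Z$.
\end{proof}

\begin{theorem}\label{th:free}
Every free solvable group of finite rank $n\ge2$ and derived length $d\ge2$ is regularly, strongly and injectively bi-interpretable with $\Z$. Its set of bases is definable without parameters.
\end{theorem}

\begin{proof}
Apply Corollary \ref{co:relation} with $c=1$ and the recursively enumerable subgroup $R=F^{(d-1)}$. The bases form one orbit of the automorphism group.
\end{proof}

\begin{cor}\label{co:properties}
A group satisfying the hypotheses and the equivalent conditions of Theorem \ref{th:main} is prime, atomic, homogeneous, QFA and rich, and it has uniform elimination of imaginaries with parameters. In particular, this is true of every non-abelian free solvable group of finite rank.
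\end{cor}

\begin{proof}
Every tuple consists of words in $\bar x$, so its orbit under automorphisms is definable without parameters. This gives the first three properties. A finitely generated structure bi-interpretable with $\Z$ is QFA, that is, one sentence determines it among finitely generated structures \cite{Khelif,Nies}. A structure regularly bi-interpretable with $\Z$ is rich, that is, its first-order logic is as expressive as its weak second-order logic \cite{KMS}. A structure strongly and injectively bi-interpretable with $\Z$ has uniform elimination of imaginaries with parameters \cite{DM}; see \cite[Section 2]{KM}.
\end{proof}

\section{Groups elementarily equivalent to a free solvable group}

By Theorem \ref{th:DM}, if $G$ is as in Corollary \ref{co:properties}, then the groups elementarily equivalent to $G$ are the groups $G(\tZ)$ with $\tZ\equiv\Z$. We now make this explicit for free solvable groups. For $d=2$ a description by normal forms is given in \cite[Section 4]{KM}.

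Let $\tZ\equiv\Z$, and let $Q$ be a group whose underlying set and multiplication are definable in $\tZ$. Denote by $\tZ\langle Q\rangle$ the set of functions $Q\to\tZ$ which are definable with parameters and have bounded support. By induction in $\tZ$, these are exactly the functions coded by elements of $\tZ$ under the usual coding of finite functions. They form a ring under pointwise addition and convolution, the sums being taken in the sense of $\tZ$. For $\tZ=\Z$ this is the ordinary group ring. For $Q=\tZ^n$ it is the ring of non-standard Laurent polynomials of \cite{MN}.

We define groups $S_{n,d}(\tZ)$ with distinguished elements $x_1,\dots,x_n$ by recursion on $d$. Let $S_{n,1}(\tZ)$ be the group $\tZ^n$, written multiplicatively, with its standard basis. Given $Q=S_{n,d}(\tZ)$, put
\[
S_{n,d+1}(\tZ)=\Big\{(q,\bar f)\in Q\times\tZ\langle Q\rangle^n\ \Big|\ q-1=\sum_{i=1}^n(x_i-1)f_i\Big\},
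\]
with multiplication
\[
(q,\bar f)(q',\bar f')=(qq',\bar fq'+\bar f').
\]
The new distinguished elements are the pairs $(x_i,\varepsilon_i)$, where $\varepsilon_i$ is the $i$th standard basis vector.

\begin{theorem}\label{th:models}
Let $G$ be the free solvable group of finite rank $n\ge2$ and derived length $d\ge2$. A group $H$ is elementarily equivalent to $G$ if and only if $H\simeq S_{n,d}(\tZ)$ for some ring $\tZ\equiv\Z$. This ring is determined by $H$ up to isomorphism.
\end{theorem}

\begin{proof}
For $\tZ=\Z$, the recursion describes the image of the Magnus embedding \cite{Magnus,RS}. So $S_{n,d}(\Z)\simeq G$, with basis $x_1,\dots,x_n$. The construction is an absolute interpretation of $G$ in $\Z$, and its formulas define $S_{n,d}(\tZ)$ in $\tZ$. Evaluation of words gives an arithmetical isomorphism between this interpretation and the one used in Lemma \ref{le:regular}. The same formula defines an isomorphism over every $\tZ\equiv\Z$. Now apply Theorems \ref{th:free} and \ref{th:DM}.
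\end{proof}

\section{Polynilpotent groups, wreath products and rigid groups}

Every bi-interpretation in this section comes from Theorem \ref{th:main}. So it is regular, strong and injective, and Theorem \ref{th:DM} and Corollary \ref{co:properties} apply to it.

Let $F$ be a free group, and let $c_1,\dots,c_d\ge1$. Put $R_0=F$ and $R_i=\gamma_{c_i+1}(R_{i-1})$. The group $F/R_d$ is called \emph{free polynilpotent}.

\begin{theorem}\label{th:poly}
A free polynilpotent group $G$ of finite rank is bi-interpretable with $\Z$ if and only if it is not nilpotent.
\end{theorem}

\begin{proof}
If $G$ is not nilpotent, then its rank is at least $2$ and $d\ge2$. Corollary \ref{co:relation} applies with the recursively enumerable subgroup $R=R_{d-1}$.

The converse is known \cite{Khelif,KMS}, and we recall the argument. Abelian groups are stable, so let $G$ be a non-abelian free nilpotent group. Take an epimorphism $\pi\colon G\to\Z$ and an element $1\ne z\in Z(G)$. Note that $\pi(Z(G))=0$. For a non-principal ultrafilter on $\N$, the group $\Z^*/\Z$ is a non-zero rational vector space, and $\Z^*$ contains a copy of $\mathbb Q$. So there is a non-zero additive map $\eta\colon\Z^*\to\Z^*$ vanishing on $\Z$. Then $g\mapsto gz^{\eta(\pi(g))}$ is a non-trivial automorphism of $G^*$ fixing $G$ and $Z(G)^*$ pointwise. A bi-interpretation with $\Z$ would give a definable bijection between $G$ and its infinite center, which rules out such an automorphism.
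\end{proof}

The next theorem contains the theorem of \cite{KMO} on $\Z^m\wr\Z^n$.

\begin{theorem}
Let $B\ne1$ be a finitely generated torsion-free nilpotent group, and let $Q$ be an infinite finitely generated solvable group. The restricted wreath product $B\wr Q$ is bi-interpretable with $\Z$ if and only if $Q$ has arithmetical word problem.
\end{theorem}

\begin{proof}
Let $N$ be the base group. The upper central factors of $B$ are free abelian, so those of $N$ are free $\Z Q$-modules. In particular, $Q$ acts faithfully on $Z(N)$. The word problems of $B\wr Q$ and $Q$ are Turing equivalent. Now apply Theorem \ref{th:main}.
\end{proof}

Following Romanovskii, a group $G$ is called \emph{rigid} if it has a normal series
\[
G=G_1>G_2>\dots>G_m>G_{m+1}=1
\]
in which each $G_i/G_{i+1}$ is abelian and torsion-free as a $\Z[G/G_i]$-module; see \cite{MR,Rom}. Free solvable groups, iterated wreath products $A_m\wr(\cdots\wr(A_2\wr A_1))$ of free abelian groups, and all their subgroups are rigid.

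\begin{theorem}\label{th:rigid}
A finitely generated rigid group $G$ is bi-interpretable with $\Z$ if and only if it is not abelian.
\end{theorem}

\begin{proof}
Abelian groups do not interpret the ring $\Z$. Let $G$ be non-abelian, so that $m\ge2$. Put $N=G_m$ and $Q=G/N$. Then $Q$ is infinite and acts faithfully on $N$. We need an embedding of $G$ in a wreath product. Such embeddings are known from the theory of rigid groups \cite{MR,Rom}, and we include a short proof.

The group $Q$ has a finite normal series with torsion-free abelian factors, so $\Z Q$ is a domain. As $Q$ is amenable, $\Z Q$ satisfies both Ore conditions \cite{Tamari}. Let $\mathcal D$ be its division ring of fractions. The torsion-free module $N$ embeds in $N\otimes_{\Z Q}\mathcal D$. This is an injective $\Z Q$-module, because it is a vector space over the flat extension $\mathcal D$ of $\Z Q$. As in Lemma \ref{le:short}, the embedding extends to a cocycle $\delta\colon G\to N\otimes_{\Z Q}\mathcal D$.

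The values of $\delta$ lie in the $\Z Q$-submodule generated by $\delta(x_1),\dots,\delta(x_n)$, inside a subspace isomorphic to $\mathcal D^r$ with $r$ finite. Multiplying the coordinates on the left by a common denominator, we may assume that $\delta$ takes values in $(\Z Q)^r$. Thus $N$ embeds in a free module. Moreover, $g\mapsto(gN,\delta(g))$ embeds $G$ in $\Z^r\wr Q$. Since $Q$ is a finitely generated rigid group with a shorter series, induction on $m$ shows that $G$ has decidable word problem. So Theorem \ref{th:main} applies.
\end{proof}

\end{document}
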